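# Reversibility of logit dynamics under arbitrary selection rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auletta, Ferraioli, Pasquale, Penna and Persiano proved that the logit dynamics in which all players revise at once is reversible exactly for local interaction games. They asked what happens when the revising set is drawn from an arbitrary distribution. We give a necessary and sufficient condition for reversibility, and the stationary distribution, for every selection rule, every noise level, and every game with at least three strategies per player. For arbitrary games the same condition holds for almost every choice of selection probabilities. The theorem of Auletta et al. is the case of a single revising set. Two-strategy players create further reversible chains at special probabilities. We classify, for all potential games and all selection rules, those chains that are reversible at infinitely many noise levels.

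## 1. Setting and results

### 1.1 Setting

Player $i\in[n]$ has a finite strategy set $S_i$ with $|S_i|\ge2$ and a utility $u_i$. She is *binary* if $|S_i|=2$, and then $x^i$ denotes the profile $x$ with her strategy flipped. We write $A+i$ and $A-i$ for $A\cup\{i\}$ and $A\setminus\{i\}$.

Let $E_i$ denote the uniform average over $x_i$. Put $E_A=\prod_{i\in A}E_i$, $E=E_{[n]}$ and $d_i=I-E_i$. Every function of the profile has the Hoeffding (Efron–Stein [6]) decomposition
$$f=\sum_{T\subseteq[n]}f_T,\qquad f_T=\prod_{i\in T}d_i\prod_{i\notin T}E_i\,f,\qquad d_if=\sum_{T\ni i}f_T .$$

Replacing $u_i$ by $d_iu_i$ does not change the dynamics, so **we assume $E_iu_i=0$ throughout**. The game is a *potential game* if $u_i=d_i\Phi$ for some $\Phi$ and all $i$. (Our sign is opposite to that of [1].) It is a *local interaction game* if moreover $\Phi_T=0$ for $|T|\ge3$.

At inverse noise $\beta>0$, put
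$$Z_i(x)=\sum_{a\in S_i}e^{\beta u_i(a,x_{-i})},\qquad s_i=\frac{e^{\beta u_i}}{Z_i},\qquad P_A(x,y)=\mathbf 1[x_{-A}=y_{-A}]\prod_{i\in A}s_i(y_i,x_{-i}).$$
Thus $P_A$ is a concurrent logit update of the players in $A$.

A *selection rule* is a distribution $q$ on nonempty subsets of $[n]$ whose support $\mathcal A$ covers $[n]$. Allowing the empty set would only make the chain lazy. The dynamics is the irreducible chain
$$P_q=\sum_Aq(A)P_A .$$
A matrix $P$ is *$\pi$-reversible*, for a positive function $\pi$, if $\pi(x)P(x,y)=\pi(y)P(y,x)$ for all $x,y$.

Two distinct players are *co-revisers* if some $A\in\mathcal A$ contains both. The rule is *regular* if $q(\{i\})>0$ for all $i$, and *anonymous* if $q(A)$ depends only on $|A|$.

### 1.2 Previous results

- When one player revises at a time, the chain is reversible exactly for potential games (Blume [4]; see also [1]).
- When all players revise, it is reversible exactly for local interaction games. This is the main theorem of Auletta et al. [1], whose conclusion poses the question for general rules.
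- Kozlov and Vasilyev [9] characterized reversible probabilistic cellular automata; see also [5]. These have product transition kernels, which $P_q$ in general does not.
- Updating only non-interacting sites together is a standard sufficient condition for reversibility; see [10] for the hard-core model.
- Partially parallel and general rules have been studied in the limit $\beta\to\infty$ [2, 7, 11].

I know of no earlier characterization of reversibility for general selection rules.

### 1.3 New results

Call a family of functions $(\psi_A)_{A\in\mathcal A}$ *compatible* if, for each nonempty $T$, the component $(\psi_A)_T$ is the same for all $A\in\mathcal A$ that meet $T$. The sum of these common components is the *gluing* of the family. Equivalently, the family is compatible if there is an $F$ such that $F-\psi_A$ is independent of $x_A$ for every $A\in\mathcal A$. Such an $F$ is the gluing plus a constant.

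Define
$$L_A=\sum_{i\in A}\log Z_i,\qquad \Psi_A=L_A+\beta\sum_{i\in A}E_{A-i}u_i .$$

Call $\mathcal A$ *separated* if any two distinct members that intersect differ in a non-binary player. If all players have at least three strategies, every $\mathcal A$ is separated. A partition of $[n]$ is separated for every game.

**Theorem 1 (arbitrary games, fixed noise).** *Fix a game, $\beta>0$ and a support $\mathcal A$. The following are equivalent.*

1. *$P_q$ is reversible for a set of $q$ of positive measure in the simplex of distributions on $\mathcal A$.*
2. *$P_q$ is reversible for every $q$ with support $\mathcal A$.*
3. *For every $A\in\mathcal A$ and every fixed $x_{-A}$, the game among the players of $A$ is a local interaction game. In addition, $(\Psi_A)_{A\in\mathcal A}$ is compatible.*

*If $\mathcal A$ is separated, they are also equivalent to:*

4. *$P_q$ is reversible for some $q$ with support $\mathcal A$.*

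*Under 1–3, the stationary distribution is proportional to $e^F$, where $F$ is the gluing of $(\Psi_A)$. In particular, it depends on $q$ only through its support.*

For $\mathcal A=\{[n]\}$ compatibility is vacuous, and we recover the main theorem of [1]. When $\mathcal A$ consists of the singletons, compatibility says that the game has a potential, and we recover the one-logit theorem.

Without separation, statement 4 does not imply statement 3 (Example C below). The next theorem describes the exceptions.

A *term* of a potential $\Phi$ is a nonempty $T$ with $\Phi_T\ne0$. A term has *index* $\kappa\in[0,\infty]$ if $|A\cap T|\le2$ for all $A\in\mathcal A$ and
$$q(R+i)=\kappa\sum_{j\in T-i}q(R+i+j)\qquad\text{for all }i\in T,\ R\subseteq[n]\setminus T. \tag{1}$$
For $\kappa=\infty$ this means that all the sums vanish. The index is unique if it exists. Index $\infty$ means that every revising set meets $T$ in at most one player. Index $0$ means that every revising set meets $T$ in zero or two players.

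Terms with $0<\kappa<\infty$, and the players in them, are called *resonant*. Let $\Phi^\kappa$ be the sum of the $\Phi_T$ of index $\kappa$, let $u_i^\kappa=d_i\Phi^\kappa$, and define the odd function
$$g_\kappa(t)=\frac12\log\frac{1+\kappa+\kappa e^{2t}}{1+\kappa+\kappa e^{-2t}} .$$

**Theorem 2 (all potential games, all rules).** *For a potential game and any rule $q$, the chain $P_q$ is reversible for infinitely many $\beta>0$ if and only if it is reversible for all $\beta>0$. This happens if and only if the following four conditions hold.*

- **(P1)** *Every term has an index.*
- **(P2)** *Every resonant player $j$ is binary, and $|u_j|$ does not depend on the strategy of any co-reviser of $j$.*
- **(P3)** *For $0<\kappa<\infty$, every table $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of values of $\Phi^\kappa$ obtained by varying two resonant players satisfies $a=d$, or $b=c$, or $a+d=b+c$.*
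- **(P4)** *The family $(L_A)_{A\in\mathcal A}$ is compatible for every $\beta>0$.*

*In that case there are functions $F^\kappa$ with $d_iF^\kappa=g_\kappa(\beta u_i^\kappa)$ for all $i$. If $\Lambda$ is the gluing of $(L_A)$, the stationary distribution is proportional to $e^F$, where*
$$F=\beta\Phi^\infty+\Lambda+\sum_{0<\kappa<\infty}F^\kappa. \tag{2}$$

*If $q$ is regular or anonymous, then any game for which $P_q$ is reversible for infinitely many $\beta$ is a potential game. For these rules the classification therefore covers all games.*

Section 4 works out the criteria for several standard rules.

**What is not covered.** For non-separated supports, Theorem 1 leaves a null set of probabilities undecided. Theorem 2 decides these up to finitely many values of $\beta$, unless the game has no potential and the rule is neither regular nor anonymous.

### 1.4 Preliminaries

We use Kolmogorov's criterion [8]: an irreducible chain is reversible if and only if the product of transition probabilities around each cycle equals the product around the reversed cycle.

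A *face* is a nonempty subset of a member of $\mathcal A$. Let $D(x,y)=\{i:x_i\ne y_i\}$. For $x\neq y$, we have $P_q(x,y)>0$ exactly when $D(x,y)$ is a face. For a face $D$ put
$$P^D=\sum_{A\supseteq D}q(A)P_A,\qquad Q_D=\sum_{A\supseteq D}q(A)\prod_{j\in A\setminus D}s_j>0 .$$
Then $q(D)\le Q_D\le1$. If $D(x,y)\subseteq D$, then
$$P^D(x,y)=Q_D(x)\prod_{i\in D}s_i(y_i,x_{-i}), \tag{3}$$
and this equals $P_q(x,y)$ when $D(x,y)=D$.

## 2. Proof of Theorem 1

The first lemma is essentially the theorem of [1] with the outside players frozen; compare [9]. We include a short proof.

**Lemma 3.** *$P_A$ is $\pi$-reversible if and only if the game among $A$ is a local interaction game for every $x_{-A}$, and $\log\pi-\Psi_A$ is independent of $x_A$.*

*Proof.* Fix $x_{-A}$ and put $G=\log\pi-L_A$. Decompose $G$ and the $u_i$ as functions of $x_A$. Detailed balance reads
$$\sum_{U\subseteq A}\Big[G_U(x)+\beta\sum_{i\in U}(u_i)_U(y_i,x_{-i})\Big]=\sum_{U\subseteq A}\Big[G_U(y)+\beta\sum_{i\in U}(u_i)_U(x_i,y_{-i})\Big].$$
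Each function appearing here is a single Hoeffding component in the $2|A|$ variables $(x_A,y_A)$. Comparing components, the identity is equivalent to the following:

- $G_U=\beta(u_i)_U$ when $U=\{i\}$;
- $G_U=0$ and $(u_i)_U=(u_j)_U$ when $U=\{i,j\}$;
- $G_U=0$ and $(u_i)_U=0$ for all $i\in U$ when $|U|\ge3$.

The conditions on the $u_i$ say that the game among $A$ is a local interaction game. The conditions on $G$ say that $G-\beta\sum_{i\in A}E_{A-i}u_i$ is independent of $x_A$. ∎

The next lemma shows that detailed balance for a mixture passes to its parts. Let $B$ be the set of binary players.

**Lemma 4.** *If $P_q$ is $\pi$-reversible and $R\subseteq[n]\setminus B$, then both*
$$\sum_{A\supseteq R}q(A)P_A\qquad\text{and}\qquad\sum_{A\setminus B=R}q(A)P_A$$
*are $\pi$-reversible.*

*Proof.* For a face $D$ and $D(x,y)\subseteq D$, put
$$\delta(x,y)=\log\frac{\pi(x)P^D(x,y)}{\pi(y)P^D(y,x)} .$$
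We claim that $\delta(x,y)=0$ whenever $D\cap B\subseteq D(x,y)\subseteq D$. We use induction on $|D\setminus D(x,y)|$. The base case is detailed balance for $P_q$.

Otherwise choose $i\in D\setminus D(x,y)$, who is not binary, and vary only $x_i$ and $y_i$. By (3), no factor in $\delta$ involves both variables, so $\delta=\phi(x_i)+\psi(y_i)$. By induction this vanishes when $x_i\ne y_i$. For distinct $a,b,c\in S_i$,
$$\phi(a)+\psi(a)=[\phi(a)+\psi(b)]-[\phi(c)+\psi(b)]+[\phi(c)+\psi(a)]=0 .$$
This proves the claim.

Given $x\ne y$, take $D=R\cup D(x,y)$. The $(x,y)$ and $(y,x)$ entries of the first matrix are those of $P^D$, or both vanish if $D$ is not a face. So the first matrix is $\pi$-reversible. By inclusion–exclusion, the second is a linear combination of matrices of the first kind. ∎

**Proof of Theorem 1.** By Lemma 3, statement 3 is equivalent to

> $(*)$ there is a single $\pi$ for which every $P_A$, $A\in\mathcal A$, is $\pi$-reversible,

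and $\log\pi$ is then the gluing plus a constant. Clearly $(*)$ implies 2, and 2 implies 1 and 4.

Suppose 4 holds and $\mathcal A$ is separated. For $x\ne y$, the members of $\mathcal A$ containing $D(x,y)$ intersect, so they have distinct sets $A\setminus B$. Hence at most one $A$ contributes to the $(x,y)$ and $(y,x)$ entries of the second matrix in Lemma 4. This gives $(*)$.

Suppose 1 holds. Let $D=D(x,y)$ be a face, and regard $P_q(x,y)$ and $P_q(y,x)$ as linear forms in the variables $q(A)$, $A\in\mathcal A$. Both involve exactly the variables with $A\supseteq D$. We claim that they are proportional.

This is clear if only one $A\in\mathcal A$ contains $D$. Otherwise some player $j$ lies in some but not all of these sets. Obtain $z$ from $y$ by changing the strategy of $j$. The homogeneous identity
$$P_q(x,y)P_q(y,z)P_q(z,x)=P_q(y,x)P_q(z,y)P_q(x,z)$$
holds on a set of positive measure, and hence holds as a polynomial identity. All six linear forms are nonzero. The forms $P_q(z,y)$ and $P_q(x,z)$ involve only sets containing $j$, so neither is proportional to $P_q(x,y)$. Unique factorization proves the claim.

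Now fix one $q$ with support $\mathcal A$ for which $P_q$ is reversible, with stationary distribution $\pi$. By the claim, every $A\in\mathcal A$ containing $D$ satisfies
$$\frac{P_A(x,y)}{P_A(y,x)}=\frac{P_q(x,y)}{P_q(y,x)}=\frac{\pi(y)}{\pi(x)} .$$
This is $(*)$. ∎

## 3. Proof of Theorem 2

Suppose $P_q$ is reversible for infinitely many $\beta$. After clearing denominators, each of Kolmogorov's identities says that a finite sum $\sum_kc_ke^{\lambda_k\beta}$ vanishes. Such a sum has finitely many real zeros unless it is identically zero. So $P_q$ is reversible for every real $\beta$.

Normalize the reversing measure $\pi_\beta$ to equal $1$ at a fixed profile. Its values are products of ratios of transition probabilities, so they are analytic in $\beta$. Also $\pi_0\equiv1$, because $P_q$ is symmetric at $\beta=0$.

Sections 3.1–3.4 prove necessity, and Section 3.5 proves sufficiency.

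### 3.1 The first-order condition

For the moment the game is arbitrary. Identify each $S_j$ with a cyclic group, choose a nontrivial character $\chi_j$ of it, and write $\chi_V=\prod_{j\in V}\chi_j(x_j)$. Fix a nonempty $T$ and put
$$f=\partial_\beta\pi_\beta\big|_{\beta=0},\qquad \hat f=E[f\chi_T],\qquad \alpha_i=E[u_i\chi_T],\qquad \alpha(U)=\sum_{i\in U}\alpha_i .$$
Note that $\alpha_i=0$ for $i\notin T$.

**Lemma 5.** *For every $R\subseteq[n]\setminus T$ and every $D\subseteq T$ of odd size,*
$$\sum_{D\subseteq U\subseteq T}q(R\cup U)\,2^{-|U|}\big[\hat f+\alpha(U)-2\alpha(D)\big]=0. \tag{4}$$
*The same holds with $q$ restricted to the sets that contain a given non-binary player.*

*Proof.* Reversibility says that the bilinear form $E[\pi_\beta\,\phi\,P_q\psi]$ is symmetric in $\phi,\psi$. So is its derivative at $\beta=0$, which is
$$\sum_Aq(A)\Big(E[f\,\phi\,E_A\psi]+\sum_{i\in A}E\big[(E_i\phi)\,u_i\,(E_{A-i}\psi)\big]\Big).$$
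For $V\subseteq T$ and $W\subseteq[n]\setminus T$, take $\psi=\chi_V\chi_W$ and $\phi=\chi_{T\setminus V}\overline{\chi_W}$. The expression becomes
$$\sum_{A\cap W=\emptyset}q(A)\Big(\hat f\,\mathbf 1[A\cap V=\emptyset]+\sum_{i\in T}\alpha_i\mathbf 1[A\cap V=\{i\}]\Big).$$
Exchanging $\phi$ and $\psi$ replaces $V$ by $T\setminus V$, so the sum is invariant under this replacement. By inclusion–exclusion over $W$, the same is true of the sum over the sets $A$ with $A\setminus T=R$.

Encode $V$ by $v\in\{\pm1\}^T$, with $v_j=-1$ exactly when $j\in V$. We have shown that
$$\sum_{U\subseteq T}q(R\cup U)2^{-|U|}\Big[\hat f\prod_{j\in U}(1+v_j)+\sum_{i\in U}\alpha_i(1-v_i)\prod_{j\in U-i}(1+v_j)\Big]$$
is an even function of $v$. Its coefficient of $\prod_{j\in D}v_j$ therefore vanishes, which is (4).

The argument used only that $\sum_Aq(A)P_A$ is $\pi_\beta$-reversible. The last assertion thus follows from Lemma 4. ∎

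**Regular and anonymous rules force a potential.** Suppose $q$ is regular and $D(x,y)=\{i\}$. As $\beta\to\infty$, (3) gives
$$\log\frac{P_q(x,y)}{P_q(y,x)}=\beta\big(u_i(y)-u_i(x)\big)+O(1).$$
Hence the deviators' gains sum to zero around every closed path of unilateral deviations. This characterizes potential games [12].

Suppose $q$ is anonymous. Summing (4) with $D=\{i\}$ over $R$ gives
$$c_1(\hat f-\alpha_i)+c_2(\alpha(T)-\alpha_i)=0,$$
where $c_1>0$ and $c_2\ge0$ do not depend on $i\in T$. So the $\alpha_i$, $i\in T$, are equal, for every choice of characters. Hence $(u_i)_T$ is the same for all $i\in T$. Taking this as $\Phi_T$ defines a potential.

**Proof of (P1).** From now on $u_i=d_i\Phi$. Let $T$ be a term, and choose the characters so that $\alpha=E[\Phi\chi_T]\ne0$. Then $\alpha_i=\alpha$ for $i\in T$. With $\theta=\hat f/\alpha$, equation (4) becomes
$$\sum_{D\subseteq U\subseteq T}q(R\cup U)2^{-|U|}\big(\theta+|U|-2|D|\big)=0 .$$
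Taking $|D|=1$, and an $R$ for which some weight is positive, shows that $\theta$ is real and $\theta\le1$.

Let $A\in\mathcal A$ maximize $k=|A\cap T|$, and suppose $k\ge3$. Take $R=A\setminus T$ and a set $D\subseteq A\cap T$ of odd size $k$ or $k-1$. Then $|D|\ge3$, and every $U$ of positive weight has
$$\theta+|U|-2|D|\le2-|D|<0 .$$
This is a contradiction, so $k\le2$. The equations with $D=\{i\}$ now read
$$2(1-\theta)\,q(R+i)=\theta\sum_{j\in T-i}q(R+i+j). \tag{5}$$
Hence $\theta\in[0,1]$, and $T$ has index $\theta/(2-2\theta)$. ∎

We record two consequences of (P1) alone.

- **(R1)** If $T$ is resonant, $A\in\mathcal A$ and $A\cap T=\{i,j\}$ with $i\ne j$, then $A-j\in\mathcal A$. Every $j\in T$ lies in such an $A$.
- **(R2)** A resonant player $j$ lies in no term of index $0$. Hence every term containing both $j$ and a co-reviser of $j$ is resonant.

(R1) is immediate from (1). For (R2), take $A\ni j$ as in (R1). The sets $A$ and $A-j$ cannot both meet a term containing $j$ in an even number of players. Finally, a term containing two co-revisers cannot have index $\infty$.

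### 3.2 Proof of (P2)

**Lemma 6.** *Let $D\ne\emptyset$ and $j\notin D$, and suppose $D+j$ is a face. Put $\nu=s_jQ_{D+j}/Q_D$. If $P_q$ is reversible and $D(x,y)=D$, then*
$$(E_j\log\nu)(x)=(E_j\log\nu)(y).$$

*Proof.* Obtain $x',y'$ from $x,y$ by replacing $x_j=y_j$ with the same new strategy. By (3),
$$\nu(x)\nu(x')=\frac{P_q(x,y')\,P_q(x',y)}{P_q(x,y)\,P_q(x',y')} .$$
By detailed balance, the right side is unchanged when $P_q$ is transposed, so it also equals $\nu(y)\nu(y')$. Take logarithms and average over pairs of distinct strategies of $j$. ∎

Let $j$ lie in a resonant term $T$, so that $0<\theta<1$. By (R1), some $A\in\mathcal A$ has $A\cap T=\{i,j\}$. If $j$ were not binary, Lemma 5 would give (5), with the same $\theta$, for $q$ restricted to the sets containing $j$. For $R=A\setminus T$, the left side would then be zero and the right side positive. So $j$ is binary.

Now let $k$ be a co-reviser of $j$. If no term contains both, then $u_j$ does not depend on $x_k$. Otherwise let $A$ be an inclusion-minimal member of $\mathcal A$ containing $j$ and $k$. By (R1) and (R2), the set $D=A-j$ belongs to $\mathcal A$.

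Moreover, $u_j$ does not depend on $x_l$ for any $l\in D-k$. If it did, a resonant term would contain $j$ and $l$, and (R1) would give $A-l\in\mathcal A$, contradicting minimality.

Since $D$ and $A$ lie in $\mathcal A$, both $Q_D$ and $Q_A$ are bounded above and below by positive constants. As $\beta\to\infty$,
$$E_j\log\nu=-\log(2\cosh\beta u_j)+O(1)=-\beta|u_j|+O(1).$$
Lemma 6 gives $|u_j(x)|=|u_j(y)|$ whenever $D(x,y)=D$. Among the players of $D$, only $k$ affects $u_j$. So $|u_j|$ does not depend on $x_k$. ∎

### 3.3 The local structure at a resonant player

This subsection assumes only (P1) and (P2), so that it can also be used for sufficiency. For every player put
$$\gamma_i=\beta u_i^\infty+\sum_{0<\kappa<\infty}g_\kappa(\beta u_i^\kappa).$$
If $i$ is resonant, call a co-reviser $j$ a *partner* of $i$ at $x$ when $d_id_j\Phi(x)\ne0$.

**Lemma 7.** *Let $i$ be resonant, and let $N$ be her set of partners at $x$.*

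*(a) Each $j\in N$ is resonant, and $u_i(x)=u_j(x)=d_id_j\Phi(x)$. Flipping $i$ or $j$ negates all three values. Every other co-reviser $j$ of $i$ has $s_j(x^i)=s_j(x)$. Also $d_iL_A=0$ whenever $i\in A\in\mathcal A$.*

*(b) No member of $\mathcal A$ contains $i$ and two players of $N$.*

*(c) If $N=\emptyset$, then $\gamma_i(x)=\beta u_i(x)$. Otherwise, all terms containing $i$ and a member of $N$ have the same index $\kappa_0$, and $\gamma_i(x)=g_{\kappa_0}(\beta u_i(x))$.*

*(d) If $D$ is a face with $i\in D$ and $D\cap N=\emptyset$, then $\beta u_i(x)-d_i\log Q_D(x)=\gamma_i(x)$.*

*Proof.* (a) If a co-reviser $j$ is not resonant, then by (R2) no term contains both $i$ and $j$. So $j\notin N$, and $u_j$, $s_j$, $Z_j$ are independent of $x_i$.

If $j$ is resonant, (P2) gives $d_ju_i(x)\in\{0,u_i(x)\}$ and $d_iu_j(x)\in\{0,u_j(x)\}$. Both equal $d_id_j\Phi(x)$, which changes sign when $i$ or $j$ is flipped. The assertions follow, using $s_j=1/(1+e^{-2\beta u_j})$ and $Z_j=2\cosh\beta u_j$.

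(b) Any two partners $j,k$ lie with $i$ in a common term. Otherwise $d_jd_ku_i=0$, and then
$$u_i\big((x^j)^k\big)=u_i(x^j)+u_i(x^k)-u_i(x)=-3u_i(x),$$
contrary to (P2). Members of $\mathcal A$ meet this term in at most two players, so (b) follows.

(c) Consider the polynomial
$$M(z)=\sum_{A\ni i}q(A)\prod_{j\in A-i}z_j .$$
Its derivative $\partial_jM$ has nonnegative coefficients, and is nonzero exactly when $j$ is a co-reviser of $i$. For a resonant term $T\ni i$ of index $\kappa$, put
$$Y_T=\sum_{j\in T-i}(z_j+\kappa)\partial_j .$$
Then $Y_TM=M$. Indeed, $\sum_{j\in T-i}z_j\partial_jM$ consists of the monomials with $|A\cap T|=2$, and by (1) the remaining monomials sum to $\kappa\sum_{j\in T-i}\partial_jM$.

For two such terms $T,T'$, with indices $\kappa,\kappa'$, it follows that
$$0=(Y_TY_{T'}-Y_{T'}Y_T)M=(\kappa-\kappa')\sum_{j\in(T\cap T')-i}\partial_jM .$$
So all terms containing $i$ and a given co-reviser have the same index. Any two partners share a term with $i$, so this index has a single value $\kappa_0$ on $N$. Consequently, for a co-reviser $j$, the number $d_ju_i^\kappa(x)$ equals $u_i(x)$ if $j\in N$ and $\kappa=\kappa_0$, and is zero otherwise.

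Fix $0<\kappa<\infty$. Multiply $Y_TM=M$ by $\Phi_T(x)$ and sum over the terms $T\ni i$ of index $\kappa$. This gives
$$\sum_{j\ne i}d_ju_i^\kappa(x)\,(z_j+\kappa)\,\partial_jM=u_i^\kappa(x)\,M. \tag{6}$$
If $N=\emptyset$ or $\kappa\ne\kappa_0$, the left side vanishes, so $u_i^\kappa(x)=0$. Also $u_i^0=0$ by (R2). This proves (c) when $N=\emptyset$.

Suppose $N\ne\emptyset$. By (b), the polynomials $\partial_jM$ with $j\in N$ contain no variable indexed by $N$. Comparing coefficients of $z_j$, for some $j\in N$, in (6) with $\kappa=\kappa_0$ gives $u_i^{\kappa_0}(x)=u_i(x)\neq0$. Hence $u_i^\infty(x)=0$, which proves (c). Equation (6) becomes
$$M=\sum_{j\in N}(z_j+\kappa_0)\,\partial_jM. \tag{7}$$

(d) If $N=\emptyset$, then $Q_D(x^i)=Q_D(x)$ by (a), and (d) follows from (c).

Otherwise, note that $Q_D$ is obtained from $M$ by differentiating in the variables of $D-i$ and setting $z_j=s_j$. By (7) and (a), we have $Q_D=(s_i+\kappa_0)\Gamma$ at both $x$ and $x^i$, with the same number $\Gamma>0$. Therefore, at $x$,
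$$\beta u_i-d_i\log Q_D=d_i\log\frac{s_i}{s_i+\kappa_0}=g_{\kappa_0}(\beta u_i)=\gamma_i .\qquad∎$$

### 3.4 Proof of (P3) and (P4)

We first show that $F=\log\pi_\beta$ satisfies
$$d_iF=\gamma_i+d_iL_A\qquad\text{whenever }i\in A\in\mathcal A. \tag{8}$$

**Resonant players.** Detailed balance between $x$ and $x^i$ says that $d_iF=\beta u_i-d_i\log Q_{\{i\}}$. So (8) follows from Lemma 7(a) and (d).

**Non-resonant players.** All terms containing $i$ have index $0$ or $\infty$. Thus $\gamma_i=\beta u_i^\infty$, and for $i\in A\in\mathcal A$,
$$d_i\sum_{j\in A}u_j=\sum_{T\ni i}|A\cap T|\,\Phi_T=2u_i-u_i^\infty .$$
It follows that
$$d_i\sum_{j\in A}\log s_j=2\beta u_i-\gamma_i-d_iL_A. \tag{9}$$

Fix distinct $a,b\in S_i$. For a profile $\xi$ of the other players, write $x=(a,\xi)$, $y=(b,\xi)$ and $\Delta h=h(x)-h(y)$. By (9),
$$\log\frac{P_A(y,x)}{P_A(x,y)}=2\Delta\log s_i-\Delta\sum_{j\in A}\log s_j=\Delta(\gamma_i+L_A). \tag{10}$$
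It suffices to show that $\Delta L_A$ is the same for all $A\in\mathcal A$ containing $i$. Then (10) also equals $\log\big(P_q(y,x)/P_q(x,y)\big)=\Delta F$, which gives (8).

Suppose not. By analyticity, there is a least $r\ge1$ such that, for some $\xi$, the Taylor coefficient $\delta_A(\xi)$ of $\beta^r$ in $\Delta L_A$ depends on $A$. We have $\delta_A=\sum_{j\in A-i}\delta_j$, where $\delta_j$ is the coefficient of $\beta^r$ in $\Delta\log Z_j$. The function $\delta_j$ does not depend on $\xi_j$.

Define two distributions on $\{A\in\mathcal A:i\in A\}$:
$$\lambda_x(A)=\frac{q(A)P_A(x,y)}{P_q(x,y)},\qquad \lambda_y(A)=\frac{q(A)P_A(y,x)}{P_q(y,x)} .$$
At $\beta=0$ both equal a fully supported distribution $\lambda$ that does not depend on $\xi$. By (10), $\lambda_y(A)$ is proportional to $\lambda_x(A)e^{\Delta L_A}$. The coefficients of order below $r$ do not depend on $A$, so
$$\lambda_y(A)=\lambda_x(A)\big(1+\beta^r(\delta_A-\mathbb E_\lambda\delta_A)+O(\beta^{r+1})\big).$$

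Let $j$ be a co-reviser of $i$, and take $D=\{i\}$ in Lemma 6. Then $\nu(x)=\lambda_x(j\in A)$ and $\nu(y)=\lambda_y(j\in A)$. Hence
$$\log\nu(y)-\log\nu(x)=\frac{\beta^r\,c_j(\xi)}{\lambda(j\in A)}+O(\beta^{r+1}),\qquad c_j=\operatorname{Cov}_\lambda\big(\mathbf 1[j\in A],\delta_A\big).$$
Lemma 6 gives $E_jc_j=0$. Since $\delta_j$ does not depend on $\xi_j$, averaging over $\xi$ yields
$$E\big[\operatorname{Var}_\lambda(\delta_A)\big]=\sum_jE[\delta_jc_j]=0 .$$
So $\delta_A(\xi)$ is independent of $A$ for every $\xi$, a contradiction. This proves (8).

**Condition (P3).** The functions $\beta\mapsto g_\kappa(\beta t)$, for $0<\kappa<\infty$ and $t>0$, are linearly independent. To see this, note that the derivative of such a function is meromorphic, and its poles in the right half-plane are the solutions of $e^{2\beta t}=-(1+1/\kappa)$. These have real part $\log(1+1/\kappa)/(2t)$, and their least positive imaginary part is inversely proportional to $t$. In a finite linear relation, choose a function with the largest $t$. Its lowest pole in the first quadrant belongs to no other function in the relation, so its coefficient is zero.

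Now sum the increments of $F$ around a square obtained by varying two resonant players. By (8) and Lemma 7(a),
$$\sum_{0<\kappa<\infty}\ \sum_{e=1}^4g_\kappa(\beta t_{\kappa,e})=0\qquad\text{for all }\beta,$$
where $2t_{\kappa,1},\dots,2t_{\kappa,4}$ are the successive increments of $\Phi^\kappa$. By oddness and linear independence, for each $\kappa$ these four increments split into two opposite pairs.

In the notation of (P3), the increments are $b-a,\ d-b,\ c-d,\ a-c$, and they sum to zero. They split into opposite pairs exactly when the first is opposite to one of the others. This is (P3).

**Condition (P4).** Whenever (P1)–(P3) hold, the pairing just described shows that the antisymmetric edge increments $2g_\kappa(\beta u_i^\kappa)$ sum to zero around every square of the cube of resonant players. Squares generate all cycles of a cube. So there is a function $F^\kappa$ of the resonant players' strategies with $d_iF^\kappa=g_\kappa(\beta u_i^\kappa)$. For non-resonant $i$, both sides are zero.

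Equation (8) now says precisely that $F-\beta\Phi^\infty-\sum_\kappa F^\kappa-L_A$ is independent of $x_A$ for every $A\in\mathcal A$. This gives (P4) and formula (2).

### 3.5 Sufficiency

Assume (P1)–(P4), and define $F$ by (2). Then (8) holds by construction. Lemma 7 and equation (9) also hold, since their proofs did not use reversibility.

Let $D=D(x,y)$ be a face. Define
$$h_A=e^{F-2\beta\Phi}\prod_{j\in A}s_j,\qquad H=\sum_{A\supseteq D}q(A)h_A=e^{F-2\beta\Phi}\,Q_D\prod_{j\in D}s_j .$$
Following [1], put
$$K(x,y)=2\Phi(x)+\sum_{i\in D}\big[\Phi(y_i,x_{-i})-\Phi(x)\big].$$
By (3), $e^{F(x)}P_q(x,y)=H(x)e^{\beta K(x,y)}$.

Each term $T$ meets $D$ in at most two players. Its contribution to $K(x,y)$ is

- $2\Phi_T(x)=2\Phi_T(y)$ if $T\cap D=\emptyset$;
- $\Phi_T(x)+\Phi_T(y)$ if $|T\cap D|=1$;
- $\Phi_T(y_i,x_{-i})+\Phi_T(x_i,y_{-i})$ if $T\cap D=\{i,j\}$.

So $K(x,y)=K(y,x)$, and it remains to show that $H(x)=H(y)$.

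By Lemma 7(a) and (b), partnership defines a matching on the resonant players of $D$. This matching does not depend on $x_D$. Indeed, for resonant $i,j\in D$, the function $d_id_j\Phi$ only changes sign when $i$ or $j$ is flipped, and by (P1) it does not depend on the other players of $D$.

Pass from $x$ to $y$ by changing unmatched players one at a time and matched pairs together. We check that each step preserves $H$.

*A non-resonant player $i$.* Equations (8) and (9) give $d_i\log h_A=0$ for every $A\in\mathcal A$ containing $D$.

*An unmatched resonant player $i$.* At the current profile, (8) and Lemma 7(a), (d) give
$$d_i\log H=\gamma_i-2\beta u_i+d_i\log Q_D+\beta u_i=0 .$$

*A matched pair $i,j$.* Let $w$ be the current profile and put $t=u_i(w)$. Flip $i$ and then $j$. By Lemma 7(a), $\Phi$ changes by $-2t$ and then by $2t$. By (8) and Lemma 7(c), $F$ changes by $-2g_\kappa(\beta t)$ and then by $2g_\kappa(\beta t)$, where $\kappa$ is the index of the terms containing $i$ and $j$. The values $s_i$ and $s_j$ are restored after the two flips. If $A\in\mathcal A$ contains $D$, then by Lemma 7(a) and (b) neither flip changes $s_k$ for any other $k\in A$. So every such $h_A$ is preserved.

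Hence $H(x)=H(y)$, and $P_q$ is $e^F$-reversible. This completes the proof of Theorem 2. ∎

## 4. Consequences and examples

**Corollary 8.** *Fix $\beta>0$ and a game in which every player has at least three strategies.*

*(i) If $q$ is regular, then $P_q$ is reversible if and only if the game has a potential and $u_j$ is independent of $x_i$ for all co-revisers $i,j$.*

*(ii) If $n\ge3$ and $\mathcal A$ consists of all pairs, then $P_q$ is reversible if and only if the game has a potential whose Gibbs measure $\mu\propto e^{\beta\Phi}$ makes every $n-1$ coordinates independent.*

*(iii) If $\mathcal A$ consists of all $k$-sets, where $3\le k<n$, then $P_q$ is reversible if and only if each $u_i$ depends only on $x_i$.*

*For an arbitrary game, the same statements hold for almost every $q$ with the given support.*

*Proof.* By Theorem 1, it suffices in each case to decide when $(*)$ holds.

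(i) Assume $(*)$. Lemma 3 for singletons gives $d_i\log\pi=\beta u_i$. So the game has a potential, and $s_j(x)=\pi(x_j\mid x_{-j})$. For $i\in A\in\mathcal A$, detailed balance of $P_A$ for moves of $i$ alone says that $\prod_{j\in A-i}s_j$ is independent of $x_i$. Hence, for $a,b\in S_i$,
$$\sum_{j\in A-i}\sum_\xi\pi(a,\xi)\log\frac{s_j(a,\xi)}{s_j(b,\xi)}=0 .$$
The left side is a positive combination of Kullback–Leibler divergences, so all of them vanish. This is the usual identifiability argument for Besag's pseudo-likelihood [3]. Thus $s_j$, and with it $u_j=\beta^{-1}d_j\log s_j$, is independent of $x_i$.

Conversely, under the stated condition the players within each $A\in\mathcal A$ do not interact, and $(\Psi_A)_T=\beta\Phi_T$ whenever $T$ meets $A$. So statement 3 of Theorem 1 holds.

(ii), (iii) Assume $(*)$, with $2\le k<n$. Every pair is a face, so Lemma 3 gives $(u_i)_T=(u_j)_T$ for all $i,j\in T$. Thus the game has a potential, and $s_j=\mu/\mu_{-j}$, where $\mu_{-j}$ is the marginal that omits $j$.

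For distinct $i,j,l$, choose $A\in\mathcal A$ containing $i$ and $j$ but not $l$. Compare detailed balance for $P_A$ and $P_{A-j+l}$ on moves of $i$ alone. This shows that $s_j/s_l=\mu_{-l}/\mu_{-j}$ is independent of $x_i$. Hence $d_jd_i\log\mu_{-l}=0$ for all distinct $i,j,l$, and so every $\mu_{-l}$ is a product measure.

Let $\bar\mu=\prod_l\mu_l$ be the product of the one-player marginals. If every $\mu_{-l}$ is a product measure, then for $D(x,y)\subseteq\{i,j\}$,
$$\bar\mu(x)P_{\{i,j\}}(x,y)=\frac{\mu(y_i,x_{-i})\,\mu(x_i,y_{-i})}{\prod_{l\ne i,j}\mu_l(x_l)} .$$
This is symmetric in $x$ and $y$, which completes (ii).

If $k\ge3$, every triple is a face, so by Lemma 3 $\log\mu$ is a sum of two-player functions. The measures $\mu$ and $\bar\mu$ have the same two-player marginals. Therefore $\sum_x(\mu-\bar\mu)\log(\mu/\bar\mu)=0$, which forces $\mu=\bar\mu$. So no players interact. The converse is immediate. ∎

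The next corollary concerns a product kernel, so it also lies within the setting of [9].

**Corollary 9.** *Let each player $i$ revise independently with probability $p_i\in(0,1)$. The dynamics of an arbitrary game is reversible for infinitely many $\beta$ if and only if the game splits into isolated players and isolated binary pairs $\{i,j\}$ with $p_i=p_j$ and $u_i=u_j=J_{ij}x_ix_j$. Here binary strategies are coded as $\pm1$.*

*Proof.* The rule is regular, so Theorem 2 applies to all games. Since $[n]\in\mathcal A$, (P1) forces all terms to have size at most two. A term $\{i,j\}$ has an index exactly when $p_i=p_j$, and it is then resonant.

For a resonant $i$, (P2) says that $u_i=x_i\big(b_i+\sum_jJ_{ij}x_j\big)$ has constant modulus. Expanding $u_i^2$ shows that only one coefficient is nonzero. Conversely, the listed games satisfy (P1)–(P3), and (P4) holds because all the $Z_i$ are constant. ∎

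**Example A: reversibility does not imply a potential.** Let $S_i=\mathbb Z_3$ for $i=1,2,3$, and take
$$u_1=u_2=\mathbf 1[x_1+x_2+x_3=0]-\tfrac13,\qquad u_3=0,\qquad \mathcal A=\{\{1,2\},\{3\}\}.$$
Each revising set faces a local interaction game, and both functions $\Psi_A$ are constant. So the chain is reversible for all $\beta$. There is no potential, because $(u_1)_{\{1,2,3\}}\ne0=(u_3)_{\{1,2,3\}}$.

**Example B: compatibility is a real constraint.** Take $x_i=\pm1$. For the path $\Phi=x_1x_2+x_2x_3$ with $\mathcal A=\{\{1,2\},\{3\}\}$, the function $\Psi_{\{1,2\}}$ has a nonzero $\{1,3\}$-component, while $\Psi_{\{3\}}$ has none. So the chain is not reversible for any $\beta>0$.

For the four-cycle $\Phi=x_1x_2+x_2x_3+x_3x_4+x_4x_1$ with $\mathcal A=\{\{1,2\},\{3,4\}\}$, the two functions $\Psi_A$ coincide. The chain is reversible for every $\beta$, with
$$\pi(x)\propto e^{\beta(x_2x_3+x_4x_1)}\cosh\big(\beta(x_1+x_3)\big)\cosh\big(\beta(x_2+x_4)\big).$$

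**Example C: separation is needed in Theorem 1.** Let $\Phi=x_1\cdots x_n$ on $\{\pm1\}^n$, with $n\ge2$. Select one uniformly random player with probability $p\in(0,1)$, and otherwise a uniformly random pair. The only term is $[n]$, and it has index $\kappa=p/(2-2p)$. By Theorem 2, the chain is reversible for every $\beta$, with
$$\pi(x)\propto\exp\big(g_\kappa(\beta)\,x_1\cdots x_n\big).$$
However, for each $\beta>0$, Corollary 8(i) shows that almost every rule with the same support gives a non-reversible chain.

## References

1. V. Auletta, D. Ferraioli, F. Pasquale, P. Penna, G. Persiano. Logit dynamics with concurrent updates for local interaction games. arXiv:1207.2908. Journal version: *Algorithmica* 73 (2015).
2. C. Alós-Ferrer, N. Netzer. The logit-response dynamics. *Games Econ. Behav.* 68 (2010), 413–427.
3. J. Besag. Statistical analysis of non-lattice data. *The Statistician* 24 (1975).
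4. L. E. Blume. The statistical mechanics of strategic interaction. *Games Econ. Behav.* 5 (1993), 387–424.
5. P. Dai Pra, P.-Y. Louis, S. Rœlly. Stationary measures and phase transition for a class of probabilistic cellular automata. *ESAIM Probab. Stat.* 6 (2002); arXiv:1604.07970.
6. B. Efron, C. Stein. The jackknife estimate of variance. *Ann. Statist.* 9 (1981).
7. P. A. Ferrari, A. Frigessi, R. H. Schonmann. Convergence of some partially parallel Gibbs samplers with annealing. *Ann. Appl. Probab.* 3 (1993), 137–153.
8. F. P. Kelly. *Reversibility and Stochastic Networks.* Wiley, 1979.
9. O. Kozlov, N. Vasilyev. Reversible Markov chains with local interaction. In *Multicomponent Random Systems*, Dekker, 1980.
10. M. Leconte, J. Ni, R. Srikant. Mixing time of Glauber dynamics with parallel updates and heterogeneous fugacities. arXiv:1004.0397.
11. J. R. Marden, J. S. Shamma. Revisiting log-linear learning: asynchrony, completeness and payoff-based implementation. *Games Econ. Behav.* 75 (2012), 788–808.
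12. D. Monderer, L. S. Shapley. Potential games. *Games Econ. Behav.* 14 (1996), 124–143.
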